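\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\RUC}{{\mathcal{RUC}_b}}
\newcommand{\FC}{\overline{\rm FC}}
\newcommand{\id}{{\rm id}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
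\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{{\tt a}}
\newcommand{\lb}{{\tt b}}
\newcommand{\lo}{{\tt o}}

\begin{document}

\title[A criterion for inverse-closedness]{A criterion for inverse-closedness of algebras\\ of integral operators on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the locally compact groups on which the convolution-dominated integral operators, with scalar or operator-valued kernels, form an inverse-closed algebra. The criterion is a positivity property of convolution, and it is also equivalent to the symmetry of all covariance algebras. It holds for every compactly generated group of polynomial growth. For Lie groups and for discrete groups it is equivalent to a topological form of FC-hypercentrality, and a metabelian example shows that this equivalence fails in general.
\end{abstract}

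\maketitle

\section{Introduction}

In spectral theory and in time-frequency analysis one often needs to know that the off-diagonal decay of an integral kernel survives inversion. On a unimodular locally compact group $G$ the natural decay condition is
$$\Vert K(x,y)\Vert\le\beta(xy^{-1})\quad\text{for some }\beta\in L^1(G),$$
where $K$ takes values in a $C^*$-algebra $\Dc_0$. The operators with such kernels form a Banach algebra $\Kc_{G,\Dc_0}$. It contains a closed subalgebra $\Ac_{G,\Dc_0}$, defined by a uniform continuity condition along the diagonals. The problem is to find the groups for which these algebras, with the identity adjoined, are inverse-closed among the $L^2$-bounded operators.

The main theorem of I.~and D.~Belti\c t\u a \cite[Th.~3.10]{BB15} gives a positive answer for $\Ac_{G,\Dc_0}$ when $G$ is amenable and its underlying discrete group $G_d$ is rigidly symmetric; see also \cite{FGL08} and \cite{FL16}. For the full algebra $\Kc_{G,\CC}$, the best results known to us are those of Fendler and Leinert \cite{FL17}, which extend \cite{Ku01} and \cite{FS10}. They assume that the commutator subgroup is relatively compact, or that a rigidly symmetric amenable discrete subgroup normalizes a relatively compact neighborhood of the unit which is a fundamental domain for it. Either hypothesis yields a compact conjugation-invariant neighborhood of the unit, and the real Heisenberg group has none. The $ax+b$ group is a counterexample \cite{FL16}. For compactly generated groups of polynomial growth, Losert \cite{Lo01} proved that $L^1(G)$ is symmetric, and weighted algebras with coefficients were treated in \cite{Fl24}. Recently Omland \cite{Om26} showed that $\ell^1(G)$ is symmetric exactly when the discrete group $G$ is FC-hypercentral.

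We give a necessary and sufficient condition. Either algebra is inverse-closed, for any choice of $\Dc_0$, if and only if
\begin{quote}
every real function $f$ in the Wiener amalgam space $W(G)$ with $\int f>0$ satisfies $\kappa*f\ge0$ for some probability density $\kappa$
\end{quote}
(Theorem~\ref{main}). The same condition characterizes the groups all of whose covariance algebras are symmetric. Nonunimodular groups never give inverse-closed algebras (Remark~\ref{nonuni}).

The criterion holds for all $\FC$-hypercentral groups, hence for all compactly generated groups of polynomial growth, and it forces subexponential growth. For Lie groups with any number of components it is equivalent to $\FC$-hypercentrality (Theorem~\ref{groups}). Together with Omland's theorem, this shows that symmetric discrete groups are rigidly symmetric (Corollary~\ref{discrete}), which settles the discrete case of a problem going back to \cite{LP79}. One might expect $\FC$-hypercentrality to be necessary for every group. It is not: there is a group which satisfies the criterion and in which no nontrivial conjugacy class is relatively compact (Theorem~\ref{counter}). We do not know whether such an exception can be compactly generated. Proposition~\ref{cg} shows that this would require a nondiscrete simple group of subexponential growth.

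Several of the tools have a history. The dual form of our criterion is a summable version of Rosenblatt's translate property \cite{Ro74}, studied by Monod \cite{Mo17}. Localizing an operator inequality by commutators with cutoff functions goes back to Sj\"ostrand \cite{Sj95}, and splitting off a compactly supported part of the kernel is as in \cite{Ku01} and \cite[Sect.~4]{BB15}. The compactness argument in Proposition~\ref{hyper} is modeled on Ludwig's \cite{Lu79}, in the transfinite form sketched in \cite{Om26}. The separating elements in Lemma~\ref{necessary} come from \cite{FHTV19} and were used for group algebras in \cite{Om26}.

Section~\ref{Sect2} introduces the two forms of the criterion, and Section~\ref{Sect3} proves the main theorem. Section~\ref{Sect4} translates the criterion into group theory, and Section~\ref{Sect5} contains the exceptional example. Proposition~\ref{cg} is proved in Appendix~A.

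\subsection*{General notation}
The unit of $G$ is $e$, its identity component is $G_0$, and $|X|$ is the Haar measure of $X\subseteq G$. A \emph{density} is a nonnegative function with integral~$1$. We write $\check f(x)=f(x^{-1})$ and $\delta_x$ for the point mass at $x$. For a vector-valued function $\xi$, the function $\Vert\xi(\cdot)\Vert$ is denoted by $|\xi|$. Quotients are taken by closed normal subgroups. If $G$ is not $\sigma$-compact, null sets are understood locally.

A subalgebra containing the unit is \emph{inverse-closed} if it contains the inverse of each of its elements that is invertible in the ambient algebra. A Banach $*$-algebra is \emph{symmetric} if every $a^*a$ has spectrum in $[0,\infty)$. The group $G$ is \emph{symmetric} if $L^1(G)$ is, and \emph{rigidly symmetric} if $L^1(G)\widehat\otimes\Ac$ is symmetric for every $C^*$-algebra $\Ac$.

\section{Preliminaries on positive functions and convolutions}\label{Sect2}

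\begin{setting}
Except in Remark~\ref{nonuni}, $G$ is a unimodular locally compact group. Thus $(f*g)(x)=\int f(xy^{-1})g(y)\de y$.
\end{setting}

\begin{definition}
The \emph{Wiener amalgam space} $W(G)$ consists of the continuous functions $f$ for which $f^V(x):=\max_{v\in V}|f(xv)|$ is integrable for one, hence every, compact neighborhood $V$ of $e$.

A function $\phi\colon G\to[0,\infty)$ is \emph{tame} if for every $\ep>0$ there is a neighborhood $U$ of $e$ with $\phi(ux)\le(1+\ep)\phi(x)$ for all $u\in U$ and $x\in G$.
\end{definition}

Tame functions are continuous, and tameness is preserved by convolution on the right with positive functions or measures. If $G$ is discrete, then $W(G)=\ell^1(G)$ and every nonnegative function is tame.

\begin{lemma}\label{basic}
The following assertions hold:
\begin{enumerate}
\item If $\beta\in W(G)$ and $w\ge0$ is continuous and nonzero, then $|\beta|\le\mu*w$ for some $0\le\mu\in L^1(G)$.
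\item The functions in $W(G)$ are bounded, and $L^1(G)*W(G)\subseteq W(G)$.
\item If $\chi\in\Cc_c(G)$ is a density with $\chi(e)>0$, then $\omega:=\sum_{n\ge1}2^{-n}\chi^{*n}$ is a bounded tame density and $\chi=(2\delta_e-\chi)*\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\in G$, $c>0$ and a compact neighborhood $V$ of $e$ with $w\ge c$ on $gV$. Then $|V|\,|\beta|\le\beta^V*1_V\le c^{-1}\beta^V*\delta_{g^{-1}}*w$, which is (1). Taking $w$ bounded shows that $\beta$ is bounded, and (2) follows from $(\mu*\beta)^V\le|\mu|*\beta^V$.

The identity in (3) is immediate. The function $\chi*\chi$ is positive on a neighborhood of $\supp\chi$, so $\chi(u\,\cdot)\le\chi+\ep\,\chi*\chi$ for $u$ near $e$. Hence $\omega(u\,\cdot)\le\omega+\ep\,\chi*\omega\le(1+2\ep)\omega$.
\end{proof}

\begin{definition}
We consider two properties of $G$.
\begin{itemize}
\item[(P)] For every real $f\in W(G)$ with $\int f>0$ there is a density $\kappa$ with $\kappa*f\ge0$.
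\item[(S)] If $\phi\ne0$ is bounded and tame, $\sigma\in L^1(G)$ is real, and $\sigma*\phi\ge0$, then $\int\sigma\ge0$.
\end{itemize}
\end{definition}

For discrete $G$, restricting (S) to finitely supported $\sigma$ gives the translate property of \cite{Ro74} and \cite{Mo17}.

\begin{proposition}\label{SP}
Property {\rm(S)} implies {\rm(P)}.
\end{proposition}

\begin{proof}
Let $f\in W(G)$ be real with $\int f>0$, and put $f_V(x)=\min_{v\in V}f(xv)$. As $V$ shrinks, $f_V\to f$ locally uniformly with an integrable majorant, so we can fix a compact neighborhood $V$ of $e$ with $\int f_V>0$. Take $\chi$ and $\omega$ as in Lemma~\ref{basic}(3), with $\chi*\chi$ supported in $V$. The function $\sigma:=f_V*(2\delta_e-\chi)*(2\delta_e-\chi)$ satisfies
$$\textstyle\int\sigma>0,\qquad \sigma*\omega*\omega=f_V*\chi*\chi\le f.$$
Let $\Lambda$ be the convex cone of all real $g\in L^1(G)$ such that $g*\omega\le\kappa*f$ for some finite measure $\kappa\ge0$. It contains every $g\le0$ and every $\delta_x*\sigma*\omega$.

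We claim that $\omega$ is in the closure of $\Lambda$. Otherwise some bounded real functional $\ell$ has $\ell\le0$ on $\Lambda$ and $\ell(\omega)>0$. This functional is positive, so $\phi(x):=\ell(\delta_{x^{-1}}*\omega)$ is bounded and tame, with $\phi(e)>0$. Moreover $(\sigma*\phi)(x)=\ell(\delta_{x^{-1}}*\sigma*\omega)\le0$. This contradicts (S) for $-\sigma$.

By tameness, $\omega\le C\,\omega*\omega$ for some $C>0$. Write $\omega=g+h$ with $g\in\Lambda$ and $\Vert h\Vert_1<1/C$. For some $\kappa\ge0$ we then have
$$\omega-\nu*\omega\le C\,\kappa*f,\qquad\text{where }\nu:=C|h|\text{ and }\Vert\nu\Vert_1<1.$$
Convolving on the left with $\tau:=\sum_{n\ge0}\nu^{*n}$ gives $\omega\le C\,\tau*\kappa*f$. So a multiple of $\chi*\tau*\kappa$ is the required density.
\end{proof}

\begin{lemma}\label{reiter}
Assume {\rm(P)}. Then $G$ is amenable. In particular, for every compact set $C\subseteq G$ and every $\ep>0$ there are a density $\rho\in\Cc_c(G)$ and a compact set $X$ with
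$$\sup_{s\in C}\Vert\rho*\delta_s-\rho\Vert_1<\ep,\qquad |XC|<(1+\ep)|X|.$$
\end{lemma}

\begin{proof}
Fix a density $\chi\in\Cc_c(G)$. If $g\in W(G)$ is real with $\int g=0$, then (P) gives a density $\kappa$ with $\kappa*g\ge-\ep\,\kappa*\chi$, whence $\Vert\kappa*g\Vert_1\le2\ep$. Repeating this and using Lemma~\ref{basic}(2), we find one $\kappa$ that works for finitely many given $g$. We apply this to a finite $\ep$-net in the compact set $\{\chi*\delta_s-\chi\mid s\in C\}\subseteq L^1(G)$, and approximate $\kappa*\chi$ by a density in $\Cc_c(G)$. This is Reiter's condition. The sets $X$ exist in every unimodular amenable group \cite{EG67}.
\end{proof}

We shall use the following form of Hulanicki's lemma \cite{Hu72}.

\begin{lemma}\label{hul}
Let $\Bc\subseteq\Bc(\Hc)$ be a $*$-subalgebra which is a Banach algebra for a norm stronger than the operator norm. If the spectral radius in $\Bc$ of every $b\in\Bc$ is at most $\Vert b\Vert_{\Bc(\Hc)}$, then $\Bc$ is symmetric and $\CC\id+\Bc$ is inverse-closed in $\Bc(\Hc)$.
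\end{lemma}

\begin{proof}
Let $b=b^*\in\Bc$ have operator spectrum $\Sigma\subseteq\RR$. If $z$ is in the spectrum of $b$ in the unitization of $\Bc$, then $|P(z)|\le\max_\Sigma|P|$ for every polynomial $P$ with $P(0)=0$. Hence $z\in\Sigma\cup\{0\}$, and symmetry follows.

If $S\in\CC\id+\Bc$ is an invertible operator, write $S^*S=t\,\id+b$ with $t\ge0$ and $b=b^*\in\Bc$. Let $F(z)=(t+z)^{-1}$ near $\Sigma$, and put $F=0$ near $0$ in case $0\notin\Sigma$. Holomorphic functional calculus gives $(S^*S)^{-1}=F(b)\in\CC\id+\Bc$, and $S^{-1}=(S^*S)^{-1}S^*$.
\end{proof}

\section{Integral operators with operator-valued kernels}\label{Sect3}

\begin{setting}
Let $\Hc_0\ne0$ be a Hilbert space and $\Dc_0\subseteq\Bc(\Hc_0)$ a $C^*$-algebra containing the identity. A Bochner measurable kernel $K\colon G\times G\to\Dc_0$ is \emph{dominated} by $0\le\beta\in L^1(G)$ if $\Vert K(x,y)\Vert\le\beta(xy^{-1})$ almost everywhere. We choose representatives for which this holds everywhere, and we identify $K$ with the operator $\xi\mapsto\int K(\cdot,y)\xi(y)\de y$.

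These operators form a Banach $*$-algebra $\Kc_{G,\Dc_0}$, whose norm $\Vert K\Vert_{\Kc}$ is the infimum of $\Vert\beta\Vert_1$ \cite[Prop.~3.4]{BB15}. Its spectral radius is denoted by $r_{\Kc}$. The operator norm on $L^p(G,\Hc_0)$ is written $\Vert K\Vert_{p\to p}$, and it is at most $\Vert K\Vert_{\Kc}$.

Let $\RUC(G,\Dc_0)$ be the $C^*$-algebra of bounded functions on which the left translations $\alpha_g$ act norm continuously. The formula $K(x,y)=f(xy^{-1})(x)$ identifies the covariance algebra $L^1(G,\RUC(G,\Dc_0);\alpha)$ isometrically with a closed $*$-subalgebra $\Ac_{G,\Dc_0}$ of $\Kc_{G,\Dc_0}$ \cite[Prop.~3.6]{BB15}.
\end{setting}

\subsection*{From operator norms to pointwise estimates}
Property (P) turns a bound on an operator norm into a pointwise bound on all powers of the operator.

\begin{lemma}\label{key}
Assume {\rm(P)}. Let $1\le p<\infty$, let $L\in\Kc_{G,\Dc_0}$ be dominated by $\beta\in W(G)$, and let $c>\Vert L\Vert_{p\to p}$. Then there is $0\le\gamma\in L^1(G)$ such that
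$$|L^n\xi|^p\le c^{pn}\,\gamma*|\xi|^p$$
for all $n\ge1$ and all bounded measurable $\xi\colon G\to\Hc_0$.
\end{lemma}

\begin{proof}
Put $b=\Vert\beta\Vert_1$. Choose $c_1<c^p$ and $C>0$ with $(\Vert L\Vert_{p\to p}\,s+t)^p\le c_1s^p+Ct^p$ for all $s,t\ge0$. For a density $\rho\in\Cc_c(G)$ let
$$d(t):=\int\beta(g)\,|\rho(tg^{-1})-\rho(t)|\de g.$$
This function is continuous and $d\le\rho*\beta+b\rho$, so $d\in W(G)$. Since $\int d=\int\beta(g)\Vert\rho*\delta_g-\rho\Vert_1\de g$, Lemma~\ref{reiter} lets us choose $\rho$ so that
$$f:=(c^p-c_1)\rho-Cb^{p-1}d$$
has positive integral.

Fix $z\in G$, and put $\psi(x)=\rho(zx^{-1})^{1/p}$ and $\eta=\psi L\xi-L(\psi\xi)$. H\"older's inequality and the estimate $|s^{1/p}-t^{1/p}|^p\le|s-t|$ give
$$|\eta|^p(x)\le b^{p-1}\int\beta(xy^{-1})\,|\rho(zx^{-1})-\rho(zy^{-1})|\,|\xi|^p(y)\de y.$$
Substituting $x=gy$ and integrating, we get $\Vert\eta\Vert_p^p\le b^{p-1}(d*|\xi|^p)(z)$. Therefore
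$$(\rho*|L\xi|^p)(z)=\Vert\psi L\xi\Vert_p^p\le c_1\Vert\psi\xi\Vert_p^p+C\Vert\eta\Vert_p^p\le\big((c^p\rho-f)*|\xi|^p\big)(z).$$
Take a density $\kappa$ with $\kappa*f\ge0$ and set $w=\kappa*\rho$. Convolving with $\kappa$ yields
$$w*|L\xi|^p\le c^p\,w*|\xi|^p.$$
This inequality can be iterated. By Lemma~\ref{basic}(1), $\beta\le\mu*w$ with $0\le\mu\in L^1(G)$, and so
$$|L^n\xi|^p\le b^{p-1}\beta*|L^{n-1}\xi|^p\le b^{p-1}c^{p(n-1)}\mu*w*|\xi|^p.\qedhere$$
\end{proof}

\begin{proposition}\label{radius}
If {\rm(P)} holds, then $r_{\Kc}(K)\le\Vert K\Vert_{2\to2}$ for every $K\in\Kc_{G,\Dc_0}$.
\end{proposition}

\begin{proof}
By scaling, it suffices to show that $1-K$ is invertible in the unitization of $\Kc_{G,\Dc_0}$ whenever $\Vert K\Vert_{2\to2}<1$.

Step $1^\circ$. Choose $\ep\in(0,1)$ and $c$ with $(\Vert K\Vert_{2\to2}+\ep)/(1-\ep)<c<1$. Let $\beta$ dominate $K$, and take $0\le\beta_0\in\Cc_c(G)$ with $\Vert\beta-\beta_0\Vert_1<\ep$. Multiplying the kernel by $\min(1,\beta_0/\beta)(xy^{-1})$, we obtain a splitting $K=S+E$ in which $S$ is dominated by $\beta_0$ and $\Vert E\Vert_{\Kc}<\ep$. With $R=(1-E)^{-1}$ we have
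$$1-K=(1-E)(1-L),\qquad L:=RS.$$
So it is enough to prove $r_{\Kc}(L)<1$. Both $L$ and $L':=R^*S^*$ have $L^2$-norm less than $c$. By Lemma~\ref{basic}(2), both are dominated by functions in $W(G)$.

Step $2^\circ$. Lemma~\ref{key} with $p=2$ gives $\Vert (L')^n\Vert_{\infty\to\infty}=O(c^n)$. Since $(L^{n+1})^*=S^*(L')^nR^*$, duality gives $\Vert L^n\Vert_{1\to1}=O(c^n)$. Fix $m$ and $c'$ such that $M:=L^m$ has $\Vert M\Vert_{1\to1}<c'<1$. This operator is dominated by some $\beta'\in W(G)$.

Step $3^\circ$. Apply Lemma~\ref{key} with $p=1$ to $M$ and the columns $\xi=M(\cdot,y)h$, where $h\in\Hc_0$ is a unit vector. The last line of its proof is valid at every $x$ where the row $M(x,\cdot)$ is measurable, so no exceptional set depends on $h$. We get
$$\Vert M^{n+1}(x,y)\Vert\le(c')^n(\gamma*\beta')(xy^{-1})$$
almost everywhere. Hence $r_{\Kc}(L)^m=r_{\Kc}(M)\le c'<1$.
\end{proof}

\subsection*{Kernels that obstruct inverse-closedness}

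\begin{proposition}\label{obstruction}
If {\rm(S)} fails, then there is $A\in\Ac_{G,\CC}$, given by a function with values in the positive cone of $\RUC(G,\CC)$, such that $\Vert A\Vert_{\infty\to\infty}<1\le r_{\Kc}(A)$.
\end{proposition}

\begin{proof}
Let $\phi\ne0$ be bounded and tame, with $\sigma*\phi\ge0$ and $\int\sigma<0$. Put $\mu^\pm=\omega*\sigma^\pm$, where $\omega$ is as in Lemma~\ref{basic}(3). Then $\mu^-$ is continuous, $\psi:=\mu^+*\phi$ is tame, and $\mu^-*\phi\le\psi$. Choose $\nu\in\Cc_c(G)$ with $0\le\nu\le\mu^-$, $\supp\nu\subseteq\{\mu^->0\}$ and $\int\nu>\int\mu^+$. After rescaling $\sigma$ and $\nu$ we have $\int\nu=1$ and $\theta:=\int\mu^+<1$.

Let $U$ be a compact neighborhood of $e$ with $\phi(u^{-1}x)\ge\frac12\phi(x)$ for $u\in U$ and $x\in G$. For $g\in\supp\nu$ and $z\in G$,
$$\psi(z)\ge\int_U\mu^-(gu)\phi(u^{-1}g^{-1}z)\de u\ge\delta\,\phi(g^{-1}z),$$
where $\delta>0$ is independent of $g$ and $z$. Define $f(g)(z)=\nu(g)\phi(g^{-1}z)/\psi(z)$, with value $0$ where $\psi(z)=0$. This function is bounded. Since $\phi$ and $\psi$ are tame, $f\in\Cc_c(G,\RUC(G,\CC))$. The corresponding operator $B\in\Ac_{G,\CC}$ has the kernel
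$$B(z,x)=\nu(zx^{-1})\phi(x)/\psi(z),$$
and $B1\le1$. Let $A\xi:=\check\mu^+*B\xi$. Then $A\in\Ac_{G,\CC}$ has the required form and $\Vert A\Vert_{\infty\to\infty}\le\theta$.

As $\nu*\phi$ vanishes wherever $\psi$ does, every $0\le\xi\in L^1(G)$ satisfies
$$\int\phi\,A\xi=\int\psi\,B\xi=\iint\nu(zx^{-1})\phi(x)\xi(x)\de z\de x=\int\phi\,\xi.$$
Thus $\Vert\phi\Vert_\infty\Vert A^n\xi\Vert_1\ge\int\phi\,\xi$ for all $n$. Choosing $\xi$ with $\int\phi\,\xi>0$ gives $r_{\Kc}(A)\ge1$.
\end{proof}

\subsection*{The characterization}

\begin{theorem}\label{main}
For every unimodular locally compact group $G$ and every $\Dc_0$, the following assertions are equivalent:
\begin{enumerate}
\item $\CC\id+\Ac_{G,\Dc_0}$ is inverse-closed in $\Bc(L^2(G,\Hc_0))$.
\item $\CC\id+\Kc_{G,\Dc_0}$ is inverse-closed in $\Bc(L^2(G,\Hc_0))$.
\item $L^1(G,\Ac;\alpha)$ is symmetric for every $C^*$-dynamical system $(\Ac,G,\alpha)$.
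\item $G$ has property {\rm(S)}.
\item $G$ has property {\rm(P)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{SP} shows that (4) implies (5). Assume (5). By Proposition~\ref{radius}, Lemma~\ref{hul} applies to every closed $*$-subalgebra of $\Kc_{G,\Dc_0}$, for every $\Dc_0$. This gives (1) and (2). For (3), represent $\Ac$ faithfully on a Hilbert space $\Hc$. The regular representation of $L^1(G,\Ac;\alpha)$ sends $f$ to the kernel $\alpha_{x^{-1}}(f(xy^{-1}))$, which has pointwise norm $\Vert f(xy^{-1})\Vert$. It is therefore an isometry onto a closed $*$-subalgebra of $\Kc_{G,\Bc(\Hc)}$, and (3) follows.

Now assume one of (1), (2), (3), and let $\Vert\cdot\Vert_*$ be the enveloping $C^*$-norm of $\Ac_{G,\CC}$. Then
\begin{equation}\label{ptak}
r_{\Kc}(a)\le\Vert a\Vert_*\qquad\text{for all }a\in\Ac_{G,\CC}.
\end{equation}
Under (1) or (2) this holds because $\CC\id_{\Hc_0}\subseteq\Dc_0$ and inverse-closedness preserves spectra. Under (3) it is the inequality $r(a)\le r(a^*a)^{1/2}=\Vert a\Vert_*$, valid in every symmetric Banach $*$-algebra \cite{Pt72}.

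Let $a\in L^1(G,\RUC(G,\CC);\alpha)$ have nonnegative values. For a covariant representation $(\pi,U)$ and unit vectors $\xi,\eta$, the Cauchy--Schwarz inequality gives
$$\Big|\int\langle\pi(a(g))U_g\xi,\eta\rangle\de g\Big|^2\le\int\Vert a(g)\Vert\de g\int\langle\pi(a(g))\eta,\eta\rangle\de g.$$
Hence $\Vert a\Vert_*^2\le\Vert a\Vert_{\Kc}\Vert a\Vert_{\infty\to\infty}$. If (4) failed, we could apply this and \eqref{ptak} to the powers of the operator $A$ of Proposition~\ref{obstruction}, and obtain
$$r_{\Kc}(A)^{2n}\le\Vert A^n\Vert_{\Kc}\,\Vert A\Vert_{\infty\to\infty}^n.$$
Taking $n$-th roots gives $r_{\Kc}(A)\le\Vert A\Vert_{\infty\to\infty}$, a contradiction.
\end{proof}

We say that $G$ has the \emph{inversion property} if it satisfies the conditions of Theorem~\ref{main}.

\begin{remark}\label{nonuni}
On an arbitrary group with left Haar measure, $L^1(G,\RUC(G,\CC);\alpha)$ acts by $\xi\mapsto\int f(g)(\cdot)\,\xi(g^{-1}\cdot)\de g$. If $G$ is not unimodular, the resulting algebra is never inverse-closed, and neither is the algebra of all convolution-dominated operators.

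Indeed, take $t$ with $\Delta(t)<1$ and $0\le\chi\in\Cc_c(G)$ with $\Vert\chi\Vert_2=1$, such that the functions $\xi_n=\chi(\cdot\,t^n)$, $n\in\ZZ$, have disjoint supports. The formula $f(g)(x)=\sum_n\chi(xt^{n+1})(\chi\Delta)(g^{-1}xt^n)$ defines an element of $\Cc_c(G,\RUC(G,\CC))$. Its operator maps $\xi_n$ to $\xi_{n+1}$ and vanishes on the orthogonal complement of the $\xi_n$. Since $\Vert\xi_n\Vert_p^p=\Delta(t)^{-n}\Vert\chi\Vert_p^p$, this operator has norm $\Delta(t)^{-1/2}$ on $L^2(G)$. Its spectral radius on $L^1(G)$, and hence in either algebra, is at least $\Delta(t)^{-1}$.
\end{remark}

\section{Groups with the inversion property}\label{Sect4}

A group has \emph{subexponential growth} if $\limsup_n|C^n|^{1/n}\le1$ for every compact subset $C$. This property passes to closed subgroups and quotients, and it implies unimodularity and amenability \cite{Gu73}.

\begin{definition}
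A closed normal subgroup of $G$ is \emph{$\FC$-central} if it is generated by a compact set which is invariant under conjugation by $G$. The group $G$ is \emph{$\FC$-hypercentral} if every nontrivial quotient of $G$ has a nontrivial $\FC$-central subgroup.
\end{definition}

A discrete group is \emph{ICC} if all its nontrivial conjugacy classes are infinite. For discrete groups the definition says that there is no nontrivial ICC quotient, which is the usual FC-hypercentrality.

\subsection*{A sufficient condition}
Suppose that (S) fails for a pair $(\sigma,\phi_0)$. Choose neighborhoods $U_k$ of $e$ with $\phi_0(ux)\le(1+1/k)\phi_0(x)$ for $u\in U_k$, $x\in G$ and $k\ge1$. Let $\Pc$ be the cone of all bounded $\phi\ge0$ that satisfy these same inequalities and $\sigma*\phi\ge0$, and let
\begin{equation}\label{cone}
\Pc_1:=\{\phi\in\Pc\mid\phi\le1,\ \phi(e)\ge1/2\}.
\end{equation}
The cone $\Pc$ is stable under right translations and their averages. It contains no nonzero constant, because $\int\sigma<0$. By Ascoli's theorem, $\Pc_1$ is compact for locally uniform convergence. Every nonzero $\phi\in\Pc$ can be \emph{normalized}, that is, moved into $\Pc_1$ by a right translation and a positive scalar.

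\begin{proposition}\label{hyper}
Every $\FC$-hypercentral group has property {\rm(S)}.
\end{proposition}

\begin{proof}
Suppose that (S) fails. By compactness of $\Pc_1$ and Zorn's lemma, there is a maximal closed normal subgroup $N$ among those that leave some $\phi\in\Pc_1$ invariant. Since $N\ne G$, the group $G/N$ has a nontrivial $\FC$-central subgroup $M$.

Let $C=C^{-1}$ be a compact conjugation-invariant generating set of $M$. By Baire's theorem we may replace $C$ by a power and assume that it is a neighborhood of the unit in $M$. The group $M$ is compactly generated and its conjugacy classes are relatively compact. So it has an abelian quotient with compact kernel \cite[Th.~3.20]{GM71}, and hence polynomial growth.

Let $l$ be the word length with respect to $C$, and regard $\phi$ as a function on $G/N$. For $\ep>0$ the integral
$$\phi_\ep(x):=\int_M\phi(xm)(1+\ep)^{-l(m)}\de m$$
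converges and defines a nonzero $N$-invariant element of $\Pc$. It satisfies
$$\phi_\ep(xc)\le(1+\ep)\phi_\ep(x)\qquad(x\in G/N,\ c\in C).$$
These inequalities survive normalization, because $C$ is invariant under conjugation. As $\ep\to0$, the normalized functions have a cluster point in $\Pc_1$. It is invariant under $N$ and under $M$, contrary to the maximality of $N$.
\end{proof}

\subsection*{Necessary conditions}

\begin{lemma}\label{necessary}
Let $G$ have the inversion property. Then:
\begin{enumerate}
\item $G$ has subexponential growth.
\item The quotients and the open subgroups of $G$ have the inversion property.
\item If $G$ is discrete and ICC, then $G$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be a compact symmetric neighborhood of $e$, and let $\chi\in\Cc_c(G)$ be a density supported in $C$. By Lemma~\ref{reiter} there is a compact set $X$ with $|XC^3|<(1+\ep)|X|$. Put $\rho=1_X*\chi$ and $\rho'=1_{XC^3}*\chi$. Then $\rho\le1_{XC}$ and $\rho'=1$ on $XC^2$, so $\rho(\cdot\,c)\le\rho'$ for $c\in C$.

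Apply (P) to $(1+\ep)\rho-\rho'$. The nonzero integrable function $w=\kappa*\rho$ satisfies $w(xc)\le(1+\ep)w(x)$ for $c\in C$. Thus $w\ge(1+\ep)^{-n}w(x_0)$ on $x_0C^n$, and $|C^n|=O((1+\ep)^n)$.

(2) These groups are unimodular by (1). A pair $(\sigma,\phi)$ violating (S) on a quotient can be lifted to $G$, and such a pair on an open subgroup can be extended by zero.

(3) Suppose that $G$ is ICC and nontrivial. For each finite set $F\subseteq G$ there is $t\in G$ with $|FtF|=|F|^2$. Indeed, the unsuitable $t$ lie in finitely many cosets of centralizers of nontrivial elements, and a group is not covered by finitely many cosets of subgroups of infinite index \cite{Ne54}. Start with a set $F_0$ of $37$ elements, and choose $t_j$ so that $F_j:=F_{j-1}t_jF_{j-1}$ has $37^{2^j}$ elements.

Take a finite set $X$ with $|XF_0|<2|X|$, and apply (P) to
$$f=3\cdot1_X-1_{XF_0}-\sum_{j\ge1}2^{-j}1_{Xt_j}.$$
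The nonzero summable function $w=\kappa*1_X$ satisfies $w(xs)\ge w(x)/3$ for $s\in F_0$, and $w(xt_i)\ge2^{-i}w(x)/3$. An element of $F_j$ is a product of fewer than $2^{j+1}$ letters, in which $t_i$ occurs $2^{j-i}$ times for $1\le i\le j$. Since $\sum_ii2^{-i}=2$, we get $w\ge36^{-2^j}w(x_0)$ on $x_0F_j$. Hence $\Vert w\Vert_1\ge(37/36)^{2^j}w(x_0)$ for all $j$ and $x_0$, which is absurd.
\end{proof}

\subsection*{Lie groups, discrete groups, and polynomial growth}
We call $G$ \emph{compact-by-Lie} if its quotient by some compact normal subgroup is a Lie group. Lie groups may have any number of components, so this class includes all discrete groups. By the Gleason--Yamabe theorem it also includes all almost connected groups.

\begin{theorem}\label{groups}
For a unimodular locally compact group $G$, each of the following assertions implies the next one:
\begin{enumerate}
\item $G$ is $\FC$-hypercentral.
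\item $G$ has the inversion property.
\item $G$ has subexponential growth and all its discrete quotients are FC-hypercentral.
\end{enumerate}
If $G$ is compact-by-Lie, the three assertions are equivalent.
\end{theorem}

\begin{proof}
The two implications are Proposition~\ref{hyper} and Lemma~\ref{necessary}. Let $G$ be compact-by-Lie and satisfy (3), and let $Q$ be a nontrivial quotient. We must find a nontrivial $\FC$-central subgroup of $Q$. We may assume that $Q$ is not discrete and has no nontrivial compact normal subgroup. Then $Q$ is a Lie group and $Q_0$ is not compact.

Being amenable, $Q_0$ is compact modulo its solvable radical, so the radical is nontrivial. The closure of the last nontrivial term of its derived series is a connected abelian normal subgroup of $Q$. The maximal torus of this subgroup is normal in $Q$, hence trivial, so the subgroup is a vector group. Let $M$ be a minimal nonzero $Q$-invariant subspace of it, and let $\Gamma\subseteq{\rm GL}(M)$ be the image of $Q$ under conjugation.

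Suppose that some $q\in Q$ acts on $M$ with spectral radius $r>1$. If $B$ is the closed unit ball of $M$, then $q^nBq^{-n}$ contains a segment of length $r^n$. Since $M$ is closed in $Q$, a small neighborhood of $e$ has at least $r^n$ disjoint translates by points of this segment. This contradicts subexponential growth. Hence $|\operatorname{tr}\gamma|\le\dim M$ for all $\gamma\in\Gamma$.

We finish with Burnside's trace argument. The real algebra spanned by $\Gamma$ acts faithfully and irreducibly, so it is simple, and the form $\operatorname{tr}(ab)$ is nondegenerate on it. Pairing with a basis chosen from $\Gamma$ shows that $\Gamma$ is bounded. Thus the closure of $\Gamma B$ is a compact invariant generating set of $M$.
\end{proof}

\begin{corollary}\label{poly}
Every compactly generated locally compact group of polynomial growth has the inversion property. An almost connected unimodular group has the inversion property if and only if it has polynomial growth.
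\end{corollary}

\begin{proof}
A compactly generated group of polynomial growth is compact-by-Lie \cite{Lo87}. Its discrete quotients are virtually nilpotent \cite{Gr81}, hence FC-hypercentral, so Theorem~\ref{groups} applies. An almost connected group has either polynomial or exponential growth \cite{Gu73}, \cite{Je73}.
\end{proof}

\begin{corollary}\label{discrete}
For a discrete group, the inversion property, FC-hypercentrality, rigid symmetry and symmetry are all equivalent.
\end{corollary}

\begin{proof}
The first two are equivalent by Theorem~\ref{groups}. They imply rigid symmetry by Theorem~\ref{main}(3) with the trivial action, and rigid symmetry implies symmetry. Finally, symmetry passes to quotients, and a symmetric discrete ICC group is trivial by \cite[Th.~1.1]{Om26}.
\end{proof}

\begin{example}
By Corollary~\ref{discrete}, the assumption on $G_d$ in \cite[Th.~3.10]{BB15} says that $G_d$ is FC-hypercentral. It fails for ${\rm SO}(3)$ and for the motion groups $\RR^n\rtimes{\rm SO}(n)$ with $n\ge2$, since the underlying discrete groups have nontrivial ICC quotients. Corollary~\ref{poly} covers all these groups. It also covers the full algebra $\Kc_{G,\Dc_0}$ on every connected nilpotent Lie group.
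\end{example}

For compactly generated groups, the hypothesis in the last sentence of Theorem~\ref{groups} can be removed up to one question in structure theory.

\begin{proposition}\label{cg}
Let $G$ be compactly generated, with the inversion property. Then either $G$ is compact-by-Lie and $\FC$-hypercentral, or a closed subgroup of $G$ has a quotient which is nondiscrete, noncompact, compactly generated, totally disconnected, topologically simple, and of subexponential growth.
\end{proposition}

We do not know whether a simple group of this kind exists. The proposition is proved in Appendix~A.

\section{A group with no relatively compact nontrivial conjugacy class}\label{Sect5}

\begin{theorem}\label{counter}
There is a second countable, totally disconnected, metabelian group $G\ne\{e\}$ which has the inversion property and in which no nontrivial conjugacy class is relatively compact. In particular, $G$ is not $\FC$-hypercentral. Moreover, $G$ has a cocompact lattice without the inversion property.
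\end{theorem}

\begin{proof}
Step $1^\circ$: the group. Let $k$ be the field with four elements, and let $E$ be the $k$-vector space with basis $\la,\lo,\lb$. The additive group of $k$ acts linearly on $E$ by
$$s\cdot\la=\la+s\lb,\qquad s\cdot\lo=\lo+s^2\lb,\qquad s\cdot\lb=\lb.$$
Note that $s$ fixes $\lo+s\la$.

A \emph{word} is a sequence in the letters $\la,\lo,\lb$ which is eventually equal to $\lo$. Its \emph{last letter} is the last one different from $\lo$, and its \emph{length} is the position of that letter. The constant word has length $0$. Let $A$ be the additive group of formal sums $\sum_wc_ww$, with $c_w\in k$, in which only finitely many words ending in $\lb$ occur.

Let $E_n\simeq E^{\otimes n}$ be the span of the words of length at most $n$. Let $V_n$ consist of all sums of words of length greater than $n$ that end in $\la$, and put $A_n=E_n\oplus V_n$. We topologize $A$ so that $V_0$, with its product topology, is a compact open subgroup. Then the $V_n$ form a base of neighborhoods of $0$, and the compact open subgroups $A_n$ exhaust $A$.

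The discrete group $H=\bigoplus_{i\ge1}k$ acts on $A$, with the $i$-th summand acting on the $i$-th letter. The subgroup $H_n$ formed by the first $n$ summands preserves $E_n$, and it does not change the length or last letter of longer words. So the action is by continuous automorphisms. The metabelian group $G:=A\rtimes H$ is the union of the compact open subgroups $A_n\rtimes H_n$, hence it is unimodular.

Step $2^\circ$: conjugacy classes. Let $a=\sum c_ww\in A$ have $c_w\ne0$ for some word $w$, and let $i$ exceed the length of $w$. Denote by $w'$ and $w''$ the words obtained from $w$ by placing $\la$, respectively $\lb$, in position $i$. If $h$ is the element $s$ of the $i$-th summand of $H$, then the coefficient of $w''$ in $ha-a$ is $sc_{w'}+s^2c_w$. This is nonzero for some $s\in k$, and then $ha-a\notin A_{i-1}$. So the conjugacy class of $a$ is not relatively compact.

Next let $g\in G$ have a nontrivial image $h\in H_n$. Its commutators with elements $b\in A$ are the vectors $hb-b$. For $b=\lo\cdots\lo\,\lb$ of length $i>n$, the vector $hb-b$ is a nonzero combination of words of length $i$ ending in $\lb$. Again it lies outside $A_{i-1}$, so the class of $g$ is not relatively compact.

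Step $3^\circ$: the inversion property. We first show that
\begin{equation}\label{absorb}
A_n\subseteq V_n+hA_n\qquad\text{for all }h\in H\text{ and }n\ge1.
\end{equation}
Write $h=h'h''$ with $h'\in H_n$ and $h''=(s_i)_{n<i\le N}$. For $a\in E_n$ let
$$a':=a\otimes(\lo+s_{n+1}\la)\otimes\cdots\otimes(\lo+s_N\la).$$
Then $a'\in a+V_n$ and $h''a'=a'$. Hence $h^{-1}a'=(h')^{-1}a'\in A_n$, which proves \eqref{absorb}.

Suppose that (S) fails for $G$, and take $\phi\in\Pc_1$ as in \eqref{cone}. The function $\phi_n(x):=\int_{A_n}\phi(xb)\de b$ is a nonzero element of $\Pc$. By \eqref{absorb}, for $a\in A_n$ and $x\in G$ we can write $ax=vxb$ with $v\in V_n$ and $b\in A_n$. Therefore
$$\phi_n(ax)=\phi_n(vx)\le(1+\ep_n)\phi_n(x)\qquad(a\in A_n,\ x\in G),$$
for large $n$. Here $\ep_n\to0$, because each $U_k$ contains $V_n$ for large $n$. The inequalities between the outer terms survive normalization. So the normalized functions have a cluster point in $\Pc_1$ which is $A$-invariant. Then (S) fails for the abelian group $G/A$, contrary to Proposition~\ref{hyper}.

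Step $4^\circ$: the lattice. The span $D$ of the words that do not end in $\la$ is $H$-invariant, and $A=V_0\oplus D$. Thus $D\rtimes H$ is discrete and cocompact in $G$. It contains all the conjugating elements used in Step~$2^\circ$, so it is ICC, and Lemma~\ref{necessary}(3) applies.
\end{proof}

\appendix
\section{}

We prove Proposition~\ref{cg}. We need two results of Caprace and Monod on a compactly generated totally disconnected group $H$.
\begin{enumerate}
\item[(a)] If $R(H)$ is the intersection of the open normal subgroups, then $H/R(H)$ has a compact open normal subgroup \cite[Cor.~4.1]{CM11}.
\item[(b)] If $H$ is noncompact and has no infinite discrete quotient, then some closed cocompact normal subgroup of $H$ has a noncompact, nondiscrete, topologically simple quotient \cite[Th.~A]{CM11}.
\end{enumerate}
We also need a version of an argument of Milnor \cite{Mi68}.

\begin{lemma}\label{milnor}
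Let $H$ be compactly generated and of subexponential growth. If $N$ is an open normal subgroup and $H/N$ is virtually nilpotent, then $N$ is compactly generated.
\end{lemma}

\begin{proof}
The group $H/N$ has a subnormal series with finite or infinite cyclic factors, so we may assume $H/N=\ZZ$. Then $H$ is generated by an element $t$ and a compact neighborhood $S\subseteq N$ of $e$. Let $N_j$ be the subgroup generated by the sets $t^iSt^{-i}$ with $0\le i\le j$.

Suppose that for every $j\ge1$ there is $a_j\in t^jSt^{-j}\setminus N_{j-1}$. The $2^n$ products $a_n^{\ep_n}\cdots a_1^{\ep_1}$ with $\ep_j\in\{0,1\}$ have word length $O(n)$, and they lie in distinct left cosets of the open subgroup $N_0$. This contradicts subexponential growth. So some $N_j$ contains $t^iSt^{-i}$ for all $i\ge0$. The same argument for $t^{-1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cg}]
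Suppose first that $G/G_0$ has a compact open normal subgroup. Its preimage in $G$ is almost connected, so it has a largest compact normal subgroup, with Lie quotient. That subgroup is normal in $G$. Thus $G$ is compact-by-Lie, and Theorem~\ref{groups} applies. Otherwise we replace $G$ by $G/G_0$, and so assume that $G$ is totally disconnected and has no compact open normal subgroup.

Let $H$ be any compactly generated totally disconnected group with the inversion property. Its discrete quotients are finitely generated and FC-hypercentral, hence virtually nilpotent \cite{Mc56}. Each of them therefore has a largest finite normal subgroup. By (a), $H/R(H)$ has a largest compact normal subgroup, which is open. Its preimage $H^\dagger$ is an open characteristic subgroup of $H$. It has the inversion property by Lemma~\ref{necessary}, and it is compactly generated by Lemma~\ref{milnor}.

The subgroup $G^{\dagger\dagger}$ is open and normal in $G$, so it contains $R(G)$ and has finite index in $G^\dagger$. Hence $G^\dagger/R(G^\dagger)$ is compact, and $G^\dagger$ has no infinite discrete quotient. By our assumption, $G^\dagger$ is not compact. Now (b) provides the simple group. It inherits compact generation from $G^\dagger$ and subexponential growth from $G$.
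\end{proof}

\end{document}
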